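\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On return probabilities and small set isoperimetry of
Alon-Roichman graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Naor's theorem on the small set
isoperimetry of random Cayley graphs. The proof rests on a count of
words and the Cauchy-Schwarz inequality. It applies to every finite
group, so it also yields the non-Abelian extension due to Sah, Sawhney
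and Zhao.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a group of finite order $n\ge 2$, and
logarithms are natural. Elements $g_1,\ldots,g_k\in\Gamma$ determine a
Cayley graph $G$ on the vertex set $\Gamma$, obtained by placing an
edge between $u$ and $g_iu$ for each $u\in\Gamma$ and each
$i\in\{1,\ldots,k\}$. Loops and parallel edges are kept, so $G$ is
$2k$-regular. When $g_1,\ldots,g_k$ are independent and uniformly
distributed, we call $G$ the {\em Alon-Roichman graph} with $k$
generators.

For $\emptyset\neq S\subsetneq\Gamma$, write $E_G(S,\Gamma\setminus S)$
for the number of edges with exactly one endpoint in $S$. We measure
its relative deviation from its mean by
$$
D(S)\eqdef
\left|\frac{E_G(S,\Gamma\setminus S)}{\frac{2k}{n}|S|(n-|S|)}-1\right|.
$$
Logarithmically many generators make all of these deviations small at
once:

\begin{theorem}[Alon and Roichman~\cite{AR94}]\label{thm:AR}
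Given $\e\in(0,1)$ there is $c(\e)>0$ such that if $k\ge c(\e)\log n$,
then with probability at least $\frac12$ the Alon-Roichman graph
satisfies $D(S)\le\e$ for all $\emptyset\neq S\subsetneq\Gamma$.
\end{theorem}

Later proofs, based on matrix concentration, appear
in~\cite{LR04,LS04}. Naor~\cite[Thm.~1.2]{Nao12} showed that for
Abelian $\Gamma$ the bound improves as $S$ gets smaller, and asked
whether the same is true of all finite groups. Sah, Sawhney and
Zhao~\cite[Thm.~1.7]{SSZ20} proved that it is. We will prove their
results in the following form.

\begin{theorem}[Naor; Sah, Sawhney and Zhao]\label{thm:main}
For every finite group $\Gamma$ and every $k\in\N$, with probability at
least $\frac12$ the Alon-Roichman graph satisfies
\begin{equation}\label{eq:main}
D(S)\le 10\sqrt{\frac{\log|S|}{k}}
\qquad\text{for all $S\subseteq\Gamma$ with $2\le|S|\le\frac n2$}.
\end{equation}
In particular, if $k\ge 100\,\e^{-2}\log n$, then on this event all
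such sets obey $D(S)\le\e\sqrt{\log|S|/\log n}$.
\end{theorem}

For Abelian $\Gamma$, the last assertion is Naor's theorem with
constant $c=100$. Its companion for few
generators~\cite[Thm.~1.3]{Nao12} comes out of the same argument.

\begin{theorem}\label{thm:small k}
Let $\Gamma$ be a finite group, and let $k\in\N$ and $\e\in(0,1)$
satisfy $e^{\e^2k/100}\ge2$. With probability at least $\frac12$, the
Alon-Roichman graph has $D(S)\le\e$ for all
$\emptyset\neq S\subsetneq\Gamma$ with $|S|\le e^{\e^2k/100}$.
\end{theorem}

The contribution of this note is the proof. The earlier proofs have a
deterministic half, which uses interpolation and Fourier analysis, and
a probabilistic half, which uses martingales and the geometry of
Schatten classes. We replace each half by a lemma whose proof takes a
few lines and does not even require diagonalizing a matrix. We now
state the two lemmas and explain where they come from.

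\subsection{Return probabilities and small set expansion}

Equip $\R^\Gamma$ with the scalar product
$\langle x,y\rangle=\sum_{u\in\Gamma}x(u)y(u)$, the associated norm
$\|\cdot\|$, and the standard basis $\{\delta_u\}_{u\in\Gamma}$. Let
$J$ be the all-ones matrix, so that $P=I-\frac1nJ$ is the orthogonal
projection onto the functions of mean zero. For $g\in\Gamma$, let
$L(g)$ be the permutation matrix whose $(u,v)$ entry is $1$ exactly
when $uv^{-1}=g$. Its transpose is $L(g^{-1})$. Define the symmetric
matrices
\begin{equation}\label{eq:def B}
X_i\eqdef\frac{L(g_i)+L(g_i^{-1})}{2}\,P
=\frac{L(g_i)+L(g_i^{-1})}{2}-\frac1nJ,
\qquad
B\eqdef\frac1k\sum_{i=1}^kX_i.
\end{equation}
Then $B=BP=PB$, and $B=A-\frac1nJ$, where $A$ is the adjacency matrix
of $G$ divided by $2k$.

The $(u,v)$ entry of $B$ depends only on $uv^{-1}$. Hence $B$ and its
powers commute with the right translations
$\delta_u\mapsto\delta_{uh}$, $h\in\Gamma$. So for each $p\in\N$ the
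columns of $B^p$ are rearrangements of one another, and the number
\begin{equation}\label{eq:def r}
r_p\eqdef\|B^p\delta_u\|^2=\langle\delta_u,B^{2p}\delta_u\rangle
\end{equation}
does not depend on $u\in\Gamma$. It is the amount by which the
$2p$-step return probability of the random walk on $G$ exceeds
$\frac1n$.

\begin{lemma}\label{lem:cuts}
For any $g_1,\ldots,g_k\in\Gamma$, any $p\in\{1,2,4,8,\ldots\}$ and any
$\emptyset\neq S\subsetneq\Gamma$,
$$
D(S)^{2p}\le 2|S|\,r_p.
$$
\end{lemma}

The corresponding step in~\cite{Nao12} applies the Riesz-Thorin theorem
to a uniformly bounded eigenbasis, namely the characters of $\Gamma$.
It is shown in~\cite{SSZ20} that general Cayley graphs need not have
such a basis, and the non-Abelian Hausdorff-Young inequality is used
there instead. Our point is that once $B$ has been raised to the power
$p$, the triangle inequality is enough: the vector $B^p\1_S$ is a sum
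of $|S|$ columns of equal length, and the resulting factor $|S|$ is
harmless after taking a root of order $\log|S|$. This is a centered,
two-sided form of the standard passage from on-diagonal heat kernel
bounds to Faber-Krahn inequalities, for which
see~\cite[Sec.~3]{Gri01}.

\subsection{Moments by counting words}

It remains to estimate $r_p$ for random generators.

\begin{lemma}\label{lem:words}
For every $p\in\N$, the Alon-Roichman graph with $k$ generators
satisfies
$$
\E[r_p]\le\left(\frac{ep}{k}\right)^p.
$$
\end{lemma}

Since $nr_p=\mathrm{trace}(B^{2p})$, this is a moment bound for a
Schatten norm of $B$. Naor~\cite[Lem.~4.1]{Nao12} obtains such a bound
by proving a martingale inequality in uniformly smooth Banach spaces,
and then invoking the smoothness of the Schatten
classes~\cite{TJ74,BCL94}. The proof in~\cite{SSZ20} quotes Naor's
lemma. We go back instead to the moment method of Alon and
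Roichman~\cite{AR94}, who followed Broder and Shamir~\cite{BS87}. We
take from~\cite{AR94} the observation that words in which some
generator occurs exactly once can be discarded. The crude count of the
other words, familiar from moment bounds for sums of independent real
random variables, already has the right order of magnitude.

The lemmas are proved in Sections~\ref{sec:words} and~\ref{sec:cuts}.
In Section~\ref{sec:main} we combine them as in~\cite{Nao12}, by
controlling all $p$ simultaneously and then taking $p$ of order
$\log|S|$. The Banach space inequalities of~\cite{Nao12} play no role
in this. As they have other uses, we record a condensed derivation of
them in Section~\ref{sec:azuma}, which is independent of the rest of
the note.

\section{Return probabilities in Alon-Roichman graphs}\label{sec:words}

\begin{proof}[Proof of Lemma~\ref{lem:words}]
By~\eqref{eq:def B}, the matrices $X_1,\ldots,X_k$ are independent and
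have operator norm at most $1$. They have mean zero because
$\E[L(g_i)]=\E[L(g_i^{-1})]=\frac1nJ$. The norm bound gives $r_p\le1$,
so we may assume that $p\le k$. Fix $u\in\Gamma$ and
expand~\eqref{eq:def r}:
$$
\E[r_p]=\frac1{k^{2p}}\sum_{i_1,\ldots,i_{2p}=1}^k
\E\left[\langle\delta_u,X_{i_1}\cdots X_{i_{2p}}\delta_u\rangle\right].
$$
Every summand is at most $1$. If some letter $i$ occurs exactly once in
the word $i_1\cdots i_{2p}$, then the summand vanishes, as one sees by
averaging over $g_i$ first. Any other word has at most $p$ distinct
letters, so its letters lie in some $p$-element subset of
$\{1,\ldots,k\}$. Therefore
\begin{equation*}
\E[r_p]\le\binom kp\frac{p^{2p}}{k^{2p}}
\le\left(\frac{ek}{p}\right)^p\frac{p^{2p}}{k^{2p}}
=\left(\frac{ep}{k}\right)^p.\qedhere
\end{equation*}
\end{proof}

\section{Return probability bounds and graph expansion}\label{sec:cuts}

\begin{proof}[Proof of Lemma~\ref{lem:cuts}]
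Since $D(S)=D(\Gamma\setminus S)$, we may assume that $|S|\le\frac n2$.
Put $x=P\1_S$, so that $\|x\|^2=|S|(n-|S|)/n\ge|S|/2$. The rows of $A$
sum to $1$, and hence
$$
\langle x,Bx\rangle=\langle\1_S,B\1_S\rangle
=|S|-\frac{E_G(S,\Gamma\setminus S)}{2k}-\frac{|S|^2}{n}
=\|x\|^2-\frac{E_G(S,\Gamma\setminus S)}{2k}.
$$
Thus $D(S)=|\langle y,By\rangle|$ for the unit vector $y=x/\|x\|$.

For any symmetric matrix $M$, the Cauchy-Schwarz inequality gives
$\langle y,My\rangle^2\le\|My\|^2=\langle y,M^2y\rangle$. Using this
successively for $M=B,B^2,B^4,\ldots,B^p$, we get
$D(S)^{2p}\le\|B^py\|^2$. Finally, $B^px=B^p\1_S$, so the triangle
inequality and~\eqref{eq:def r} yield
\begin{equation*}
\|B^py\|^2=\frac1{\|x\|^2}\Big\|\sum_{u\in S}B^p\delta_u\Big\|^2
\le\frac{|S|^2r_p}{\|x\|^2}\le2|S|\,r_p.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Lemma~\ref{lem:words} and Markov's inequality,
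$\Pr\left[r_p>(3ep/k)^p\right]\le3^{-p}$. Since
$\sum_{p=1}^\infty3^{-p}=\frac12$, with probability at least $\frac12$
we have $r_p\le(3ep/k)^p$ for all $p\in\N$. Assume that this event
occurs.

Let $m\ge2$ be a real number. Because $\log m>\frac12$, there is
$p\in\{1,2,4,\ldots\}$ with $\log m\le p\le2\log m$. By
Lemma~\ref{lem:cuts}, every $\emptyset\neq S\subsetneq\Gamma$ with
$|S|\le m$ satisfies
\begin{equation}\label{eq:all m}
D(S)^2\le(2m)^{1/p}\cdot\frac{3ep}{k}
\le2e\cdot\frac{6e\log m}{k}\le\frac{100\log m}{k}.
\end{equation}
The choice $m=|S|$ gives~\eqref{eq:main}.\qed

\section{Proof of Theorem~\ref{thm:small k}}

Apply~\eqref{eq:all m} with $m=e^{\e^2k/100}$.\qed

\medskip

Similarly, $m=n$ gives Theorem~\ref{thm:AR} with $c(\e)=100/\e^2$. The
hypothesis $e^{\e^2k/100}\ge2$ in Theorem~\ref{thm:small k} excludes
only the range in which $S$ must be a single vertex, which is treated
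as vacuous in~\cite{Nao12}. Some such convention is needed, since for
$n=2$ and $k=1$ a single vertex always has $D(S)=1$.

\section{A remark on the Banach space valued Azuma inequality}
\label{sec:azuma}

What follows is Naor's argument for~\cite[Thms.~1.5 and~2.1]{Nao12},
which builds on~\cite{Pis75,BCL94}, with its case distinction and its
passage through the modulus of smoothness of $L_q(X)$ removed. Here
$(X,\|\cdot\|)$ is a Banach space and $s>0$ is such that
$\frac12(\|x+\tau y\|+\|x-\tau y\|)\le1+s\tau^2$ for all unit vectors
$x,y$ and all $\tau>0$. We write $\|Z\|_q=(\E[\|Z\|^q])^{1/q}$.

\begin{theorem}\label{thm:moment}
Let $q\ge2$, and let $Z_1,Z_2,\ldots$ be $X$-valued random variables
with $\|Z_j\|_q<\infty$, whose partial sums $W_j=Z_1+\cdots+Z_j$
satisfy $\|W_j-Z_{j+1}\|_q\ge\|W_j\|_q$ for all $j$. Then
$$
\|W_k\|_q^2\le2(2s+q)\sum_{j=1}^k\|Z_j\|_q^2
\qquad\text{for all $k\in\N$}.
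$$
\end{theorem}

\begin{proof}
Given $x,y\in X$, define $a,b\in\R$ by $\|x\pm y\|=a\pm b$, and put
$t=a-\|x\|$. The triangle inequality gives $|b|\le\|y\|$ and
$0\le t\le\|y\|$, and the assumption on $X$ gives
$t\|x\|\le s\|y\|^2$. Hence
$a^2=(\|x\|+t)^2\le\|x\|^2+(2s+1)\|y\|^2$. The classical two-point
inequality~\cite[Lem.~1.e.14]{LT79} states that
$\left(\frac12|a+b|^q+\frac12|a-b|^q\right)^{2/q}\le a^2+(q-1)b^2$ for
real $a,b$. Therefore
$$
\left(\frac{\|x+y\|^q+\|x-y\|^q}{2}\right)^{2/q}
\le\|x\|^2+(2s+q)\|y\|^2.
$$
Substitute $x=W_j$ and $y=Z_{j+1}$, and take $L_{q/2}$ norms. Together
with the hypothesis and the power mean inequality, this gives
$$
\frac{\|W_{j+1}\|_q^2+\|W_j\|_q^2}{2}
\le\left(\frac{\|W_{j+1}\|_q^q+\|W_j-Z_{j+1}\|_q^q}{2}\right)^{2/q}
\le\|W_j\|_q^2+(2s+q)\|Z_{j+1}\|_q^2.
$$
The theorem follows by induction on $k$.
\end{proof}

Martingale differences satisfy the hypothesis, by the conditional
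Jensen inequality. Suppose that they also obey $\|Z_j\|\le a_j$ for
positive constants $a_j$. Given $u>0$, set
$\sigma^2=a_1^2+\cdots+a_k^2$ and $q=u^2/(6e\sigma^2)$. If
$q\ge\max\{s,2\}$, then Markov's inequality gives
$\Pr[\|W_k\|\ge u]\le(6q\sigma^2/u^2)^{q/2}=e^{-q/2}$. Otherwise
$e^{s+2-q/2}\ge1$. In both cases we obtain Naor's form of the Azuma
inequality,
$$
\Pr\left[\|W_k\|\ge u\right]
\le e^{s+2}\exp\left(-\frac{u^2}{12e\sigma^2}\right).
$$

\end{document}
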